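\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{The least degree of a common composite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1$ and $f_2$ be nonconstant polynomials over a field $K$ of characteristic $p>0$, and let $L$ be the least common multiple of their degrees. We show that if $K[f_1]\cap K[f_2]\ne K$, then this intersection contains a nonconstant polynomial of degree at most $Lp^{L-1}$. The bound is attained when $L$ is prime and $p$ is a primitive root modulo $L$. This answers a question of Beals, Wetherell and Zieve, and gives a sharp effective form of their criterion for the existence of a common composite.
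\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $p>0$ and nonconstant $f_1,f_2\in K[x]$. A \emph{common composite} of $f_1$ and $f_2$ is a nonconstant element of $K[f_1]\cap K[f_2]$. Our subject is how far one must search in order to find one.

Put $L=\lcm(\deg f_1,\deg f_2)$. In characteristic zero the least degree of a common composite, if there is one, equals $L$, by work of Ritt \cite{Ritt} and Engstrom \cite{Engstrom}. Beals, Wetherell and Zieve showed that in characteristic $p$ it has the form $Lp^s$ \cite[Thm.~4.1]{BWZ}. They asked whether $s$ can be bounded in terms of the two degrees, proved this for pairs of quadratics, and noted that $s\le L$ in every example known to them. We prove that the inequality always holds, and is always strict.

\begin{theorem}\label{main}
If $f_1$ and $f_2$ have a common composite, then the least degree of a common composite is $Lp^s$ with $s\le L-1$.
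\end{theorem}

Equality holds for $x^n$ and $(x-1)^n$ whenever $n$ is prime and $p$ is a primitive root modulo $n$, since then $(x^{p^{n-1}}-x)^n$ is a common composite of least degree; see \cite{BM} and \cite[Prop.~4.2]{BWZ}.

The main theorem of \cite{BWZ} characterizes the pairs with a common composite by the existence of a finite labeled subset of $\Kbar$, but does not bound the size of that subset. Theorem~\ref{main} supplies a sharp bound. Write $m_i(a)$ for the order of vanishing of $f_i(x)-f_i(a)$ at $x=a$.

\begin{theorem}\label{criterion}
The polynomials $f_1,f_2$ have a common composite exactly when there are a nonempty finite set $A\subset\Kbar$ and a function $\ell:A\to\Z_{>0}$ with the following properties:
\begin{itemize}
\item for $i=1,2$, the set $A$ is a union of fibers of $f_i$, and on each of these fibers $\ell/m_i$ is a constant integer;
\item $\sum_{a\in A}\ell(a)\le Lp^{L-1}$.
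\end{itemize}
For the pairs $x^n$, $(x-1)^n$ above, the last bound cannot be lowered.
\end{theorem}

When $L$ is divisible by a large power of $p$ we get a much smaller exponent.

\begin{theorem}\label{wild}
In Theorem~\ref{main}, if $L=lp^w$ with $p\nmid l$ and $w\ge1$, then $s\le(l+5+\log_pl)\,w$.
\end{theorem}

The main term $lw$ is correct: if $l$ is prime and $p^w$ is a primitive root modulo $l$, then $x^l$ and $x^{p^w}-x$ have $s=(l-2)w$ by \cite[Prop.~4.2]{BWZ}. We do not determine the largest value of $s$ for every choice of $p$ and of the two degrees.

The analogous intersection problem for maps between arbitrary curves has been studied by Krishnamoorthy \cite{Krishnamoorthy}, Bella\"iche \cite{Bellaiche} and Pakovich \cite{Pakovich}, among others. Those papers do not give degree bounds of the present kind. Our proofs depend on the classification of finite simple groups, through the theorem of Li and Xia \cite{LX} on factorizations with a solvable factor.

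The paper is arranged as follows. In Section~\ref{sec red} we explain how a normal subgroup of the monodromy group of a common composite produces a smaller pair of polynomials. Section~\ref{sec fib} contains an inequality for fiber products, which controls the power of $p$ lost in this process unless the smaller pair is of a special type. Section~\ref{sec aff} treats monodromy groups consisting of affine maps. The three sections after that estimate the loss caused by a minimal normal subgroup, and in Section~\ref{sec deg} we add up the estimates.

\section{Reduction to Group Theory}\label{sec red}

Until the last paragraphs of Section~\ref{sec deg} we assume that $K$ is algebraically closed, and that $f_1,f_2\in K[x]\setminus K[x^p]$ have a common composite. Let $h$ be one of least degree $N$. By \cite[Cor.~2.2 and Thms.~3.1, 4.1]{BWZ}, we have $K(f_1)\cap K(f_2)=K(h)$, the extension $K(x)/K(h)$ is separable, and $N/L$ is a power of $p$. Write $v_p(n)$ for the exponent of $p$ in $n$, and $n_{p'}=n/p^{v_p(n)}$. Put
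\[
w_i=v_p(\deg f_i),\qquad w=\max(w_1,w_2),\qquad l=L_{p'}=N_{p'}.
\]

Let $Y$ be the normalization of the affine $h$-line in the Galois closure of $K(x)/K(h)$, and let $G$ be the Galois group. Let $H,A,B$ be the subgroups fixing $x,f_1,f_2$. Then $G=\langle A,B\rangle$, and $H$ contains no nontrivial normal subgroup of $G$. Let $\Gamma$ be the connected bipartite graph with vertex set $G/A\sqcup G/B$ and edge set $G/H$.

We call the points at infinity of a smooth affine curve its \emph{cusps}. Let $I$ be the inertia group of a cusp of $Y$, and let $P$ be its normal Sylow $p$-subgroup, so that $I/P$ is cyclic. For $C\le G$ put $I_C=I\cap C$ and $P_C=P\cap C$.

A subgroup $C\le G$ is \emph{polynomial} if $Y/C\cong\Aff$. Thus $H$ is polynomial, and every group containing a polynomial subgroup is polynomial. If $C_1\le C$ are polynomial, then $g:Y/C_1\to Y/C$ is given by a polynomial. We call it a \emph{polynomial over $C$}, and write $\pi_g$ for the permutation character of $C$ on $C/C_1$. The group $I_C$ is transitive on $C/C_1$, so $P_C$ has $(\deg g)_{p'}$ orbits there.

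Let $\eta$ be the character of $G$ on the first compactly supported \'etale cohomology group of $Y$. It is the sum of $1_I^G-1$ and the character on $H^1$ of the completed curve, and it is real. If $Y/C$ has genus $\mathfrak g$ and has $c$ cusps, then $\langle\eta,1\rangle_C=2\mathfrak g+c-1$. In particular $C$ is polynomial if and only if $\langle\eta,1\rangle_C=0$.

For a class function $\alpha$ on a polynomial subgroup $C$, put $\chi(\alpha)=\langle\alpha,1-\eta\rangle_C$. For a permutation character this is the Euler characteristic of the corresponding affine curve. Weil's formula \cite[Ch.~VI, \S4]{Serre} reads
\begin{equation}\label{weil}
\begin{split}
\chi(\alpha)=\alpha(1)&-\sum_{D}\int_{-1}^\infty\bigl(\alpha(1)-\langle\alpha,1\rangle_{D^u}\bigr)\,du\\
&-\int_0^\infty\bigl(\alpha(1)-\langle\alpha,1\rangle_{I_C^u}\bigr)\,du.
\end{split}
\end{equation}
Here $D$ runs through one inertia group over each finite branch point of $Y\to Y/C$, and superscripts denote the upper ramification filtration. The last integral is the Swan conductor at infinity. It is an integer when $\alpha$ is a character.

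The next result produces polynomial subgroups which need not contain $H$.

\begin{lemma}\label{clifford}
Let $T$ be normal in $G$, let $C$ be polynomial, and let $C\cap T\le C_0\le C$ and $C_0\le E<TC_0$. Suppose each nontrivial irreducible constituent of $1_E^{TC_0}$ induces an irreducible character of $TC$. Then either $E$ is polynomial, or $Y/E\to Y/TC_0$ is cyclic of degree prime to $p$.
\end{lemma}

\begin{proof}
Let $\theta$ be such a constituent. Since $C\cap TC_0=C_0\le E$, Mackey's formula shows that $\theta^{TC}$ has a nonzero $C$-fixed vector. So $\theta^{TC}$ does not occur in $\eta|_{TC}$, and hence $\theta$ does not occur in $\eta|_{TC_0}$. Therefore $\langle\eta,1\rangle_E=\langle\eta,1\rangle_{TC_0}$, which forces $Y/E$ and $Y/TC_0$ to have the same genus $\mathfrak g$ and the same number $c$ of cusps. Every cusp is then totally ramified, and Riemann--Hurwitz gives $2\mathfrak g-2+c\le0$. Thus $\mathfrak g=0$ and $c\le2$. If $c=2$ the cover is tame and branched only at the cusps, so it is cyclic of degree prime to $p$.
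\end{proof}

For a normal subgroup $T$ of $G$, the \emph{quotient pair} by $T$ consists of
\[
g_1:Y/TH\to Y/TA\qquad\text{and}\qquad g_2:Y/TH\to Y/TB.
\]
Its least common composite is $Y/TH\to Y/G$, of degree $N/d$ with $d=[T:T\cap H]$. Its Galois group is the quotient of $G$ by the core of $TH$. We have $\deg f_i=k_i\deg g_i$, where $k_1=[T\cap A:T\cap H]$ and $k_2=[T\cap B:T\cap H]$. We write
\[
a_i=v_p(k_i),\qquad l'=(N/d)_{p'},\qquad\text{so that}\qquad d_{p'}=l/l'.
\]

\begin{remark}
The use of the inertia group at infinity goes back to Ritt \cite{Ritt}, and the groups $G,H,A,B$ are as in \cite[\S4]{BWZ}. Passing to the quotient pair amounts to taking a normal quotient of $\Gamma$, a standard device in the study of edge-transitive graphs.
\end{remark}

\section{Fiber Products}\label{sec fib}

\begin{definition}
Polynomials $g:Y/C_1\to Y/C$ and $r:Y/C_2\to Y/C$ are \emph{partners} if $C_1C_2=C$ and $C_1\cap C_2$ is polynomial; that is, if the curve $g(x)=r(y)$ has normalization $\Aff$. We say $g$ is \emph{thin} if every component of the curve $g(x)=g(y)$ has normalization $\Aff$; that is, if $\langle\pi_g^2,\eta\rangle_C=0$.
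\end{definition}

If $g$ is thin, then $I_C$ and $C$ have the same orbits on $C/C_1\times C/C_1$. In particular a thin polynomial of degree prime to $p$ is Galois. Thin polynomials such as $x^n$ have partners whose degree is an arbitrarily large power of $p$. Other polynomials do not.

\begin{theorem}\label{partner}
Let $g$ and $r$ be partners over $C$, and suppose $g$ is not thin.
\begin{enumerate}
\item[\rm(a)] Each irreducible constituent of $\pi_r$ is trivial on $P_C$ or irreducible on $I_C$.
\item[\rm(b)] If $r$ is not thin, some nontrivial irreducible constituent of $\pi_r$ is trivial on $P_C$.
\item[\rm(c)] $v_p(\deg r)\le\lambda\,v_p(\deg g)$, where $\lambda=\max(1,\lceil\log_p(\deg g)_{p'}\rceil)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof we write $I,P$ for $I_C,P_C$, and put $Q(\alpha)=\chi(\alpha\overline\alpha)$. By (\ref{weil}), if $\alpha(1)=0$ then $Q(\alpha)\ge\int_0^\infty\langle\alpha,\alpha\rangle_{I^u}\,du$.

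Since $g$ is not thin, $\pi_g$ has nontrivial irreducible constituents $\theta_1,\theta_2$ with $\langle\theta_1\overline\theta_2,\eta\rangle_C>0$. Put $\theta=\theta_1$ if they are equal, and $\theta=\theta_1+\theta_2$ otherwise. In both cases $Q(\theta)\le0$. Let $\rho$ be a nonzero sum of nontrivial irreducible constituents of $\pi_r$. As $g$ and $r$ are partners, we have $\langle\pi_g\pi_r,1\rangle_C=1$ and $\langle\pi_g\pi_r,\eta\rangle_C=0$, so $\chi(\rho\overline\theta)=0$. Taking $\alpha=\rho/\rho(1)-\theta/\theta(1)$, we obtain
\begin{equation}\label{index}
\int_0^\infty\langle\alpha,\alpha\rangle_{I^u}\,du\le\frac{Q(\rho)}{\rho(1)^2}.
\end{equation}

Suppose $Q(\rho)\le0$. Then $\alpha$ vanishes on $P$, so $\rho|_P$ and $\theta|_P$ have the same constituents. Counting orbits of $P$ gives $\langle\pi_g,\pi_r\rangle_P=\langle\pi_g,1\rangle_P\langle\pi_r,1\rangle_P$, so the only common constituent of $\pi_g|_P$ and $\pi_r|_P$ is the trivial one. Thus $\rho$ is trivial on $P$. If $r$ is not thin then such a $\rho$ exists, by the construction of $\theta$. This proves (b).

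Now let $\rho$ be irreducible and nontrivial on $P$. Then $Q(\rho)>0$, so $\langle\rho\overline\rho,\eta\rangle_C=0$. Since $\eta|_C$ contains $1_I^C-1$, we get $\langle\rho,\rho\rangle_I=1$. This proves (a).

For such a $\rho$, let $\nu>0$ be maximal with $\rho$ nontrivial on $I^\nu$. The Swan conductors of $\rho$ and $\rho\overline\rho$ are $\rho(1)\nu$ and $\rho(1)^2\nu-\int_0^\nu\langle\rho,\rho\rangle_{I^u}\,du$. Both are integers, so this last integral is at least $1$. If $\langle\rho,\theta\rangle_{I^\nu}$ were zero, the same would hold for every $I^u$ with $u\le\nu$, and the left side of (\ref{index}) would exceed $1/\rho(1)^2$. Hence some constituent of $\rho|_{I^\nu}$ occurs in $\pi_g|_{I^\nu}$. All of them do, as they are conjugate under $I$.

Finally, fix $u>0$ and let $I^{u+}=\bigcup_{t>u}I^t$. Let $p^e$ be the ratio of the lengths of the orbits of $I^u$ and $I^{u+}$ on $C/C_1$, and define $p^f$ likewise for $C/C_2$. The group $I^u/I^{u+}$ is abelian and is centralized by $P$. So at most $(\deg g)_{p'}(p^e-1)$ of its nontrivial characters occur in $\pi_g$. At least $p^f-1$ of them occur in $\pi_r$, and each of these occurs in a constituent $\rho$ as above with $\nu=u$. Therefore
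\[
p^f-1\le(\deg g)_{p'}\,(p^e-1).
\]
If $e=0$ or $(\deg g)_{p'}=1$ this gives $f\le e$, and otherwise it gives $f\le e+\lambda-1$. In all cases $f\le\lambda e$. Summing over the jumps $u$ proves (c).
\end{proof}

One small case needs a better bound.

\begin{lemma}\label{quartic}
If $p=2$ and $g$ has degree $4$ and is not thin, then every partner $r$ of $g$ has degree at most $3$.
\end{lemma}

\begin{proof}
The coefficient of $x^3$ in $g$ is nonzero, as otherwise $g$ is Galois. So the cubic $(g(x)-g(y))/(x-y)=0$ has a single point at infinity, which is smooth. Its normalization is thus connected with one cusp and is not $\Aff$, so it has Euler characteristic at most $-1$. The pullback of this curve along $r$ has Euler characteristic at most $-\deg r$. But the pullback of $g$ is again a quartic polynomial, so the pulled-back curve is the normalization of an affine plane cubic, and its Euler characteristic is at least $-3$.
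\end{proof}

\begin{remark}
The form $Q$ is an affine version of Katz's index of rigidity, and (\ref{index}) adapts to wild ramification the Cauchy--Schwarz argument in \cite[Ch.~1]{Katz}. Partners of coprime degrees are described by Zannier's extension of Ritt's second theorem \cite{Zannier}.
\end{remark}

\section{The Affine Case}\label{sec aff}

\begin{proposition}\label{affine}
If $Y\cong\Aff$, then $v_p(N)\le w_1+w_2+(l-1)\max(w,1)$.
\end{proposition}

\begin{proof}
The translations in $G$ form a normal Sylow $p$-subgroup $W$, which is an $\F_p$-vector space, and $v_p(N)=\dim W/(W\cap H)$. The graph $\Gamma/W$ has $l$ edges. Say it has $t_i$ vertices on side $i$, so that its first Betti number is $\epsilon=l-t_1-t_2+1$. By \cite[\S I.5.4]{Trees}, $W$ is generated by its vertex stabilizers and $\epsilon$ further elements.

The stabilizer in $W$ of a vertex or edge depends only on its image in $\Gamma/W$. The stabilizer of a vertex on side $i$ contains that of any incident edge with codimension $w_i$. Start with $W\cap H$, and adjoin the vertex stabilizers one at a time along a spanning tree of $\Gamma/W$. This gives
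\[
v_p(N)\le w_1t_1+w_2t_2+\epsilon=w_1+w_2+w_1(t_1-1)+w_2(t_2-1)+\epsilon.
\]
The result follows because $(t_1-1)+(t_2-1)+\epsilon=l-1$.
\end{proof}

\section{Abelian Normal Subgroups}\label{sec ab}

We call a polynomial $\phi$ \emph{additive} if every exponent occurring in $\phi-\phi(0)$ is a power of $p$. This property is unaffected by linear changes of coordinates.

\begin{lemma}\label{newton}
Let $\phi=z+\phi_0^p-\phi_0$ with $\phi_0\in K[z]$ and $\phi'\ne0$. If $\phi$ is not additive, then there is $z'\ne z$, algebraic over $K((1/z))$, such that $\phi(z')=\phi(z)$ and $z'-z$ has negative degree. In particular $\phi$ is not thin.
\end{lemma}

\begin{proof}
Among the positive exponents $jp^i$ in $\phi_0$, written with $p\nmid j$, choose one with $j$ maximal and then with $i$ maximal. Then $j>1$. In $\phi(z+t)-\phi(z)$, the coefficient of $t$ has degree at most $j-1$, while the coefficient of $t^{p^{i+1}}$ has degree at least $(j-1)p^{i+1}$. By the Newton polygon there is a nonzero root $t$ of negative degree. A nonzero regular function on $\Aff$ cannot vanish at infinity, so $\phi$ is not thin.
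\end{proof}

\begin{proposition}\label{abelian}
Let $V$ be a minimal normal subgroup of $G$ which is a $p$-group, and suppose both members of the quotient pair by $V$ are thin. Then $V\le A$, or $V\le B$, or $Y\cong\Aff$.
\end{proposition}

\begin{proof}
Assume $V\not\le A$ and $V\not\le B$. For $C\in\{H,A,B\}$ let $M_C\ne0$ be the annihilator of $V\cap C$ in $V^*=\operatorname{Hom}(V,\F_p)$. For nonzero $\psi\in M_C$ let $C_\psi$ be its stabilizer. By Clifford's theorem, Lemma~\ref{clifford} applies with $C_0=C_\psi$ and $E=(\ker\psi)C_\psi$. So this group is polynomial, and in suitable coordinates the cover $Y/E\to Y/VC_\psi$ is
\begin{equation}\label{AS}
\omega^p-\omega=z,\qquad\text{where }\gamma\omega=\omega+\psi(\gamma)\text{ for }\gamma\in V.
\end{equation}
As $VC_\psi$ is polynomial, $C$ and $I_{VC}$ have the same orbits on $M_C$. Let $U_C\ne0$ be the subspace of $M_C$ fixed by $P_{VC}$. Then $I_{VC}$ acts on $U_C$ through a cyclic group of order prime to $p$, so $U_C$ is a semisimple $C$-module whose orbits have length prime to $p$. Note that $U_H$ contains $U_A$ and $U_B$.

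\emph{Step 1: for nonzero $\psi\in U_A$, the polynomial $\phi:Y/VH_\psi\to Y/VA_\psi$ is additive.} Let $(\omega,z)$ and $(\omega_1,z_1)$ be the coordinates (\ref{AS}) for $H$ and $A$. Then $\omega_1-\omega$ is fixed by $VH_\psi$, so it is a polynomial $\phi_0(z)$, and $\phi=z+\phi_0^p-\phi_0$. Let $y$ be a coordinate on $Y/VH$. It is a polynomial in $z$ whose degree $\beta$ is prime to $p$.

The integers $\beta$ and $\deg\phi$ are coprime. Indeed, let $C_1,C_2$ be the images of $I_{VH}$ and $I_{VA_\psi}$ in the cyclic group $I_{VA}/P_{VA}$. Since $P_{VA}$ fixes $\psi$, we have $\beta=[C_1:C_1\cap C_2]$ and $(\deg\phi)_{p'}=[C_2:C_1\cap C_2]$.

Suppose $\phi$ is not additive. At each cusp of $Y$, let $\deg$ denote the order of pole, normalized by $\deg z=1$. By Lemma~\ref{newton} there is $\gamma\in A_\psi$ such that $z'=\gamma z$ differs from $z$ and $\deg(z'-z)<0$ at some cusp. There $\deg(\gamma y-y)<\beta-1$. Since $g_1$ is thin, $K(y,\gamma y)$ has only one cusp, so this inequality holds at every cusp of $Y$. Thus at every cusp both $(z'/z)^\beta$ and $(z'/z)^{\deg\phi}$ take the value $1$, and hence so does $z'/z$. It follows that $\deg(z'-z)=\deg(\gamma y-y)-(\beta-1)<0$ at every cusp. This forces $z'=z$, a contradiction.

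\emph{Step 2: the groups $E_\psi$.} For a polynomial subgroup $C$, consider the polynomial subgroups $C_1\le C$ for which $Y/C_1\to Y/C$ is additive. They are closed under intersection, because a component of the fiber product of two additive polynomials is a translate of a subgroup of $\mathbb G_a^2$ isomorphic to $\mathbb G_a$. Let $C^\sharp$ be the smallest of them. Then $C_1^\sharp=C^\sharp$ for every such $C_1$.

For nonzero $\psi\in M_H$ put $E_\psi=(VH_\psi)^\sharp$. By (\ref{AS}) we have $E_\psi\le(\ker\psi)H_\psi$. By Step~1, $E_\psi=(VA_\psi)^\sharp$ when $\psi\in U_A$, and the same applies to $B$. Hence
\begin{equation}\label{conj}
E_{\gamma\psi}=\gamma E_\psi\gamma^{-1}\qquad\text{for }C\in\{A,B\},\ \gamma\in C,\ \psi\in U_C\setminus\{0\}.
\end{equation}
In particular, if all nonzero $\psi\in U_H$ have the same stabilizer in $H$, then they all give the same group $E_\psi$, and it is normal in $G$.

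\emph{Step 3: some normal polynomial subgroup $E$ of $G$ centralizes $V$.} First suppose the $H$-module $U_H$ is reducible. Take nonzero $\psi,\psi'$ in distinct irreducible submodules, with orbit lengths $\beta,\beta'$. Then $\psi+\psi'$ has stabilizer $H_\psi\cap H_{\psi'}$ and orbit length $\beta''=\lcm(\beta,\beta')$. Let $z,z',z''$ be the coordinates (\ref{AS}) for $\psi,\psi',\psi+\psi'$. Then $z$ and $z'$ are polynomials in $z''$ of degrees $\beta''/\beta$ and $\beta''/\beta'$, and $z+z'-z''$ has the form $\phi_0^p-\phi_0$ with $\phi_0\in K[z'']$. As $p\nmid\beta''$, this forces $\beta=\beta'=\beta''$, so $H_\psi=H_{\psi'}$. It follows that all nonzero vectors in $U_H$ have the same stabilizer. So $E=E_\psi$ is normal in $G$. It does not contain $V$, so it centralizes $V$.

Now suppose $U_H$ is irreducible. Then $U_A=U_H=U_B$ is stable under $G$, so it equals $V^*$, and $V\cap A=V\cap B=1$. The core $T$ of $VH$ equals $V(T\cap H)$, so $T\cap A=T\cap H=T\cap B$. This last group is normal in $G$ and hence trivial, so $T=V$. Also (\ref{conj}) now holds for all $\gamma\in G$, so every conjugate of $E_\psi$ lies in $VH$. Thus $E_\psi\le V$, and we may take $E=V$.

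\emph{Step 4: conclusion.} The group $G/E$ acts faithfully on $\Aff$ and irreducibly on $V^*$. Its normal Sylow $p$-subgroup must act trivially on $V^*$. So $G$ acts on $V^*$ through a cyclic group of order prime to $p$, and all nonzero vectors have the same stabilizer. Thus $U_H=M_H$, and by Step~2 the groups $E_\psi$ coincide and are normal in $G$. This common group lies in $\bigcap_\psi(\ker\psi)H_\psi$, which is contained in $H$. So it is trivial, and $Y\cong\Aff$.
\end{proof}

\begin{remark}
Polynomials whose monodromy group has a transitive elementary abelian normal subgroup, such as $Y/H\to Y/VH$, were studied by Guralnick and M\"uller \cite{GM}.
\end{remark}

\section{Subgroups of Simple Groups}\label{sec simple}

Let $S$ be a nonabelian finite simple group. For $R\le S$ write $[S:R]=p^{b(R)}c(R)$ with $p\nmid c(R)$. Call $R$ \emph{light} if $b(R)\le c(R)-1$, and \emph{heavy} otherwise. We will often use the inequality $\sum(c_i-1)\le\prod c_i-1$ for positive integers $c_i$. Both $S$ and $1$ are light. For the latter, if $p$ divides $|S|$ then $S$ acts faithfully on its $n\le|S|_{p'}$ Sylow $p$-subgroups, and $v_p(n!)<n$.

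Call $R$ \emph{admissible} if there are a group $S\le G^*\le\Aut S$ and a factorization $G^*=H^*I^*$ such that $H^*\not\ge S$, the group $R$ is subnormal in $H^*$, and $I^*$ has a normal $p$-subgroup with cyclic quotient.

Li and Xia \cite[Thm.~1.1]{LX} classified the factorizations $G^*=H^*I^*$ with $I^*$ solvable and $H^*\not\ge S$. Put $X=H^*\cap S$. Their theorem shows that, apart from finitely many pairs $(S,X)$ listed in \cite[Table~1.2 and Props.~4.1, 4.3, 4.4]{LX}, one of the following holds:
\begin{enumerate}
\item[(i)] $S=\Alt_n$, and either $X=\Alt_{n-1}$ or $\Alt_{n-2}\le X\le\Sym_{n-2}$.
\item[(ii)] $S=\PSL_n(q)$, and $X$ lies between the stabilizer of a point or hyperplane and its subgroup $X_0=q^{n-1}{:}\mathrm{SL}_{n-1}(q)$.
\item[(iii)] $S=\PSL_2(q)$, and $X$ lies in a dihedral subgroup of index $q(q-1)/2$.
\item[(iv)] $X$ has a normal subgroup $X_0$, where $(S,X_0)$ is one of
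\begin{gather*}
(\PSL_4(q),\PSp_4(q)),\quad(\PSp_4(q),\PSL_2(q^2)),\\
(\PSp_{2n}(q),\Omega^-_{2n}(q))\text{ with $q$ even},\quad(\Omega_{2n+1}(q),\Omega^-_{2n}(q)),\\
(\mathrm P\Omega^+_{2n}(q),\Omega_{2n-1}(q)),\quad(\PSU_{2n}(q),\mathrm{SU}_{2n-1}(q)).
\end{gather*}
\end{enumerate}

\begin{proposition}\label{simple}
A heavy admissible subgroup $R$ lies in a unique maximal subgroup $M$ of $S$. With $m=[S:M]$ we have
\begin{equation}\label{heavy}
b(R)\le c(R)-1+v_p(m),
\end{equation}
so in particular $p\mid m$. The action of $S$ on $S/M$ is the usual action of $\Alt_m$, or the action of $\PSL_n(q)$ on points or hyperplanes, or else $(S,m)$ is one of
\begin{gather*}
(\PSL_2(11),11),\quad(\Mat_{11},11),\quad(\Mat_{23},23),\quad(\Mat_{24},24),\\
(\PSU_4(2),27),\quad(\PSU_3(5),50),\quad(\PSU_4(3),162).
\end{gather*}
\end{proposition}

\begin{proof}
A heavy subgroup has $c(R)\le v_p(|S|)$. We first treat five small groups using \cite{Atlas}. In $\Alt_5$, $\Alt_6$, $\PSL_3(2)$ and $\PSL_3(3)$, the only heavy subgroups are the maximal subgroups of index $5$, $7$, $8$, $13$, and the subgroups of order $7$ in $\PSL_3(2)$ when $p=2$. These satisfy the conclusion.

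Let $S=\PSU_4(2)$, of order $2^6\cdot3^4\cdot5$. Here $p\le3$. If $p=3$, then $80$ divides $|R|$, so $R$ lies in a subgroup $M=2^4{:}\Alt_5$ of index $27$ and $M=N_S(O_2(R))$. Either $R=M$ or $c(R)\ge2$, so (\ref{heavy}) holds. If $p=2$, then $|R|$ is $81$ or $162$, so $H^*$ normalizes a Sylow $3$-subgroup, and $160$ divides $|I^*|$. But no element of order $5$ in $\Aut S$ normalizes a $2$-subgroup of order greater than $16$, so this does not occur.

For the other groups, let $\Pi$ be the product of the orders of the nonabelian composition factors of $X$. The index $[X:R]$ is a product of orders of composition factors of $X$, and each nonabelian factor $S_0$ has $v_p(|S_0|)\le|S_0|_{p'}-1$. So if $R$ is heavy then
\begin{equation}\label{test}
c(X)\le v_p(|S|/\Pi).
\end{equation}
This condition involves only group orders. Among the finitely many listed pairs not covered above or by (i)--(iv), it holds only when $(S,X,p)$ is one of
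\begin{gather*}
(\PSL_2(11),\Alt_5,11),\quad(\Mat_{11},\Mat_{10},11),\quad(\Mat_{23},\Mat_{22},23),\\
(\Mat_{24},\Mat_{23},2),\quad(\PSU_3(5),\Alt_7,5),\quad(\PSU_4(3),\PSL_3(4),3).
\end{gather*}
In these cases $X$ is maximal and its proper subnormal subgroups are light, so $R=X=M$.

In case (i) we may assume $n\ge7$. If $X=\Alt_{n-1}$ then $R=X=M$. Otherwise $c(X)\ge(n-1)/2>\log_2n$ and $|S|/\Pi=n(n-1)$, so (\ref{test}) fails.

In case (iii), if $p\mid q$ then $c(X)\ge(q-1)/\gcd(2,q-1)>v_p(q)$. If $p\nmid q$ then $c(X)\ge q/2>\log_p(q+1)$. Again (\ref{test}) fails.

In case (iv), put $y=q^i(q^j-1)$, where $(i,j)$ is $(2,3)$, $(2,2)$, $(n,n)$, $(n,n)$, $(n-1,n)$, $(2n-1,2n)$ respectively. Put $e=q+1$ in the unitary case and $e=2$ otherwise. Then $y$ divides $e[S:X]$, and $|S|/\Pi$ divides $ey$. So (\ref{test}) requires $(y/e)_{p'}\le v_p(ey)$. This is false: if $p\mid q$ then the left side is at least $(q^j-1)/e_{p'}>v_p(eq^i)$, and if $p\nmid q$ then it is at least $q^i/2>v_p(e(q^j-1))$.

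It remains to treat (ii). Let $M$ be the stabilizer in question, so $m=(q^n-1)/(q-1)$. It is the only maximal subgroup containing $X_0$. We have $p\nmid q$, since otherwise $c(R)\ge m>v_p(|S|)$.

Suppose $n=2$. If $p$ divided $|M|$ we would have $c(R)\ge(q+1)/2>v_p(|S|)$. So $b(R)=v_p(m)$. A subnormal subgroup of $X$ either contains $X_0$ or is properly contained in it, and in the second case $c(R)\ge q-1>b(R)$. Thus $R\ge X_0$, as required.

Suppose $n\ge3$. If $R\not\ge X_0$, then $c(R)\ge|\PSL_{n-1}(q)|_{p'}>v_p(|S|)$. So $R\ge X_0$, and $[M:R]$ divides $q-1$. If $p\nmid q-1$ then $b(R)=v_p(m)$. If $p\mid q-1$ then $c(R)\ge m_{p'}\ge q>v_p(q-1)$. In both cases (\ref{heavy}) holds.
\end{proof}

We call the maximal subgroups $M$ which arise in Proposition~\ref{simple} \emph{natural}. The list shows that, for given $S$ and $p$, they all have the same index $m\ge5$. When $m$ is a power of $p$ we also read off two further facts.
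\begin{enumerate}
\item[(N1)] Either $S$ is $2$-transitive on $S/M$ and a two-point stabilizer has an orbit of length at least $3$, or $S=\PSU_4(2)$ with subdegrees $1,10,16$.
\item[(N2)] The natural subgroups form at most two conjugacy classes. If there are two, they have the same stabilizer in $\Aut S$ and afford the same permutation character of that stabilizer.
\end{enumerate}

\begin{remark}
The subgroups with $c(R)=1$ were determined by Guralnick \cite{Guralnick}. Factorizations were applied to monodromy groups of indecomposable polynomials in characteristic $p$ by Guralnick and Saxl \cite{GS}.
\end{remark}

\section{Nonabelian Normal Subgroups}\label{sec nonab}

Throughout this section $T=S_1\times\dots\times S_n$ is a minimal normal subgroup of $G$, with each $S_i$ isomorphic to a nonabelian simple group $S$. We use the notation $d,k_i,a_i,l'$ of Section~\ref{sec red}, and prove the following.

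\begin{proposition}\label{nonabelian}
We have $v_p(d)\le l-l'+\kappa(a_1+a_2)$, where $\kappa=3$ if both $l\ge2$ and $p^w\ge5$, and $\kappa=1$ otherwise.
\end{proposition}

Put $H'=TH$ and $H_i=N_H(S_i)$. Let $X_i$ and $R_i$ be the projections to $S_i$ of $H\cap T$ and $H\cap(S_1\times\dots\times S_i)$. Then $R_i$ is normal in $X_i$, and
\begin{equation}\label{product}
d=\prod_i[S_i:R_i].
\end{equation}
If $X_i$ is neither $1$ nor $S_i$, then $X_i$ and $R_i$ are admissible. To see this, let $G^*$ and $H^*$ be the images of $TH_i$ and $H_i$ in $\Aut S_i$. Then $X_i$ is normal in $H^*$, so $H^*\not\ge S_i$. Let $E$ be the preimage of $H^*$ in $TH_i$. Each nontrivial constituent of $1_E^{TH_i}$ is nontrivial on $S_i$ and trivial on the other factors, so it induces irreducibly to $H'$. By Lemma~\ref{clifford} the group $E$ is polynomial. Thus $G^*=H^*I^*$, with $I^*$ the image of $I_{TH_i}$.

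If every $R_i$ is light then $v_p(d)\le d_{p'}-1\le l-l'$, and we are done. So assume some $R_i$ is heavy. Let $m$ be the index of the natural subgroups of $S$, and put $b=v_p(m)\ge1$. Let $J$ be the set of $i$ such that $X_i$ lies in a natural subgroup $M_i$ of $S_i$ normalized by $H_i$. We choose the $M_i$ so that $H$ permutes them. By Proposition~\ref{simple}, $J$ contains every $i$ for which $R_i$ is heavy, and (\ref{product}) gives
\begin{equation}\label{count}
v_p(d)\le d_{p'}-1+b\cdot\#\{i\in J:R_i\text{ is heavy}\}.
\end{equation}

For $i\in J$ let $\Delta_i$ be the set of $S_i$-conjugates of $M_i$. The stabilizer of $M_i$ in $TH_i$ contains the group $E$ above, so it is polynomial. If $J_1\subseteq J$ is nonempty and $H$-invariant, then $H'$ is transitive on $\prod_{i\in J_1}\Delta_i$, and $H$ fixes a point. This defines a polynomial $F_{J_1}$ over $H'$, of degree $m^{|J_1|}$. Disjoint subsets of $J$ give partners. We need the following observation.
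\begin{enumerate}
\item[$(*)$] A character of $H'$ which is nontrivial on $S_i$ for some $i\in J$ is nontrivial on $P_{H'}$.
\end{enumerate}
Indeed, let $O$ be the $H$-orbit of $i$. Then $\prod_{j\in O}S_j$ is a minimal normal subgroup of $H'$, so the kernel of the character centralizes it, and therefore acts trivially on $\prod_{j\in O}\Delta_j$. The group $P_{H'}$ does not, since $p\mid m$.

\begin{lemma}\label{thin}
If $F_{J_1}$ is thin, then $J_1$ consists of a single index $j$, we have $m=p^b$, the group $S_j$ is $2$-transitive on $\Delta_j$, and $I_{H'}$ acts on $\Delta_j$ as $\mathrm{AGL}_1(m)$.
\end{lemma}

\begin{proof}
Let $O$ be an $H$-orbit in $J_1$. The group $H'$ is primitive on $\prod_{i\in O}\Delta_i$, and $I_{H'}$ has the same orbits on pairs, so it is primitive too. Hence it acts as an affine group of $p$-power degree with a cyclic irreducible point stabilizer. In particular all nontrivial subdegrees are equal. By (N1) the group $S$ is $2$-transitive, and then $|O|(m-1)=(m-1)^{|O|}$ gives $|O|=1$. The action of $I_{H'}$ is therefore as stated. If $J_1$ contained two orbits $\{i\}$ and $\{j\}$, then $H'$ would have subdegree $(m-1)^2$ on $\Delta_i\times\Delta_j$. But a point stabilizer in $I_{H'}$ acts there as a cyclic group of exponent $m-1$.
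\end{proof}

\begin{lemma}\label{orbits}
If $H$ is not transitive on $J$, then $m=p^b$, $|J|\le3$, and $l'\ge2$.
\end{lemma}

\begin{proof}
Split $J$ into two nonempty invariant sets. By $(*)$ and Theorem~\ref{partner}(b), one of the resulting partners is thin. So there is an $H$-invariant index $j$ such that $F=F_{\{j\}}$ is thin, and Lemma~\ref{thin} applies to it.

By (N1), $H'$ has an orbit $\Omega$ on ordered triples of distinct points of $\Delta_j$ with $|\Omega|=m(m-1)c$ and $c\ge3$. The corresponding cover of $Y/H'$ has $c$ cusps, so its Euler characteristic is at most $2-c$. Write $F_{J\setminus\{j\}}$ as $Y/C\to Y/H'$, and let $q=m^{|J|-1}$ be its degree. The group $C$ contains $S_jH$, so it induces the same group on $\Delta_j$ as $H'$ does. Let $\pi$ and $\pi_3$ be its permutation characters on $\Delta_j$ and $\Omega$. Then $\chi(\pi)=1$, and $\chi(\pi_3)\le q(2-c)$ by Riemann--Hurwitz. On the other hand $1-\pi_3/|\Omega|\le3(1-\pi/m)$ pointwise, so (\ref{weil}) gives $1-\chi(\pi_3)/|\Omega|<3$. Hence
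\[
q<\frac{2m(m-1)c}{c-2}\le6m(m-1)<m^3,
\]
and $|J|\le3$.

Now suppose $l'=1$, so that $[G:H']$ is a power of $p$ and $G=PH'$. Let $G^0\ge H'$ be the stabilizer in $G$ of the set $\Delta_j$. Let $\delta=M_j$ and $\delta'$ be distinct points of $\Delta_j$. Since $F$ is thin, $H'_{\delta\delta'}$ is polynomial, so $Y/G^0_{\delta\delta'}\to Y/G^0_\delta$ and $Y/H'_\delta\to Y/G^0_\delta$ are partners. The first has degree $m-1$ and is not Galois, by (N1), so it is not thin. The second has degree $[G^0:H']$, which is therefore prime to $p$ by Theorem~\ref{partner}(c). Thus $G^0=H'$.

Choose $i\in J\setminus\{j\}$, and $\sigma\in P$ with $\sigma S_j\sigma^{-1}=S_i$. By (N2), the stabilizer of $\Delta_i$ in $G$ is $H''=\sigma H'\sigma^{-1}$, and its permutation character on $\Delta_i$ is the $\sigma$-conjugate of $\pi_F$. So $\Delta_i$ defines a thin polynomial $\tilde F$ over $H''$. The line $Z=Y/TH_i$ has degree $t=[H:H_i]\le2$ over both $Y/H'$ and $Y/H''$. The pullback of $\tilde F$ to $Z$ is a polynomial, because the stabilizer of $M_i$ in $TH_i$ is polynomial.

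If $t=p=2$, then $Z\to Y/H''$ is an Artin--Schreier cover whose pullback along $\tilde F$ is $\Aff$. So in suitable coordinates $\tilde F=z+\phi_0^2-\phi_0$. By Lemma~\ref{newton} it is additive, which is absurd since its monodromy group contains $S$.

So $p\nmid t$, and $P_0:=P_{H'}$ equals both $P_{TH_i}$ and $P_{H''}$. The group $\mathrm{AGL}_1(m)$ has a single wild upper jump, say $\nu$. The pullback of $\tilde F$ to $Z$ has Swan conductor $t(m-1)\nu$ at infinity, so $t\nu\le1$ by (\ref{weil}). Let $y$ be a coordinate on $Y/H'$, and measure pole orders at the chosen cusp so that $\deg y=1$. Both $y$ and $\sigma y$ are polynomials of degree $t$ on $Z$, and they have the same leading term since $\sigma\in P$. Hence $\deg(\sigma y-y)\le1-1/t\le1-\nu$.

The characters of $P_0$ occurring in $\pi_F$ are Artin--Schreier characters attached to polynomials $\Theta$ in $y^{1/(m-1)}$ with $\deg\Theta\le\nu$. Our estimate gives $\deg(\sigma\Theta-\Theta)\le0$, so $\sigma$ fixes these characters. Thus $P_0$ has the same permutation character on $\Delta_j$ and $\Delta_i$. This is impossible, because $\deg F_J$ is a power of $p$ and so $P_0$ is transitive on $\Delta_j\times\Delta_i$.
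\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonabelian}]
Fix $i$ with $R_i$ heavy. For a vertex or edge $\xi$ of $\Gamma$, let $X(\xi)$ be the projection to $S_i$ of the stabilizer of $\xi$ in $T$. Call $\xi$ \emph{marked} if $X(\xi)$ lies in $M_i$ and in no other maximal subgroup of $S_i$. The edge $H$ is marked, and its translate by an element of $S_i\setminus M_i$ is not. Since $\Gamma$ is connected, there are an edge $e$ and an endpoint $v$ of $e$ such that exactly one of them is marked. Note that $X(e)\le X(v)$, and that every element of $G$ fixing $e$ and normalizing $S_i$ normalizes $M_i$. Translating $e$ to the edge $H$, and interchanging $A$ and $B$ if necessary, we obtain an $H$-orbit $O\subseteq J$ for which one of the following holds.

\emph{Case 1: $A\cap T$ projects onto $S_j$ for every $j\in O$.} The image of $A\cap T$ in $\prod_{j\in O}S_j$ is a product of full diagonal subgroups, one for each block of a partition of $O$. Say there are $t$ blocks. Then $R_j=1$ unless $j$ is the last index in its block, so at most $t$ of the $R_j$ with $j\in O$ are heavy. Choose one index from each block. The group $A\cap T$ is transitive on the product of the corresponding sets $\Delta_j$, and $H\cap T$ fixes a point, so $m^t$ divides $k_1$. Thus $tb\le a_1$.

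If $J=O$, then (\ref{count}) gives $v_p(d)\le d_{p'}-1+a_1$. Otherwise Lemma~\ref{orbits} gives $v_p(d)\le d_{p'}-1+3a_1$, and also $l\ge2$ and $p^w\ge m\ge5$. As $d_{p'}-1\le l-l'$, the result follows.

\emph{Case 2: for every $j\in O$, the group $X_j$ lies in two distinct maximal subgroups of $S_j$.} By Proposition~\ref{simple}, both $X_j$ and $R_j$ are light for $j\in O$. So $J\ne O$, and $l'\ge2$ by Lemma~\ref{orbits}. Also $b\le b(X_j)\le c(X_j)-1\le d_{p'}-1$.

The subgroup $H\prod_{j\in O}X_j\prod_{j\notin O}S_j$ defines a polynomial $r$ over $H'$ which is a partner of $F_{J\setminus O}$. Its degree $\prod_{j\in O}[S_j:X_j]$ is not a power of $p$, so some nontrivial irreducible constituent of $\pi_r$ has a nonzero $P_{H'}$-fixed vector. By $(*)$ this constituent is nontrivial on $P_{H'}$, so it is reducible on $I_{H'}$. Theorem~\ref{partner}(a) now shows that $F_{J\setminus O}$ is thin, so $|J\setminus O|=1$ by Lemma~\ref{thin}. By (\ref{count}),
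\[
v_p(d)\le d_{p'}-1+b\le2(d_{p'}-1)\le l'(d_{p'}-1)=l-l'.\qedhere
\]
\end{proof}

\section{Degree Bounds}\label{sec deg}

\begin{theorem}\label{bound}
We have $v_p(N)\le w_1+w_2+(L-1-w)$. If $w\ge1$, then also $v_p(N)\le w_1+w_2+(l+4+\log_pl)w$.
\end{theorem}

\begin{proof}
Form a sequence of pairs $\mathcal P_0=(f_1,f_2),\mathcal P_1,\dots$, where $\mathcal P_{j+1}$ is the quotient of $\mathcal P_j$ by a minimal normal subgroup of its Galois group. Let $N_j$ be the degree of the least common composite of $\mathcal P_j$. These degrees decrease, and we stop when $N_j=1$. Each $\mathcal P_j$ is the quotient of $\mathcal P_0$ by a normal subgroup of $G$.

Let $\alpha$ be the largest index such that some member of $\mathcal P_\alpha$ is not thin, with $\alpha=0$ if there is no such index. Let $\beta\ge\alpha$ be the least index such that the curve $Y$ attached to $\mathcal P_\beta$ is $\Aff$; the last pair has this property. Let $w^*$ be the value of $w$ for $\mathcal P_\beta$. Define $\kappa$ as in Proposition~\ref{nonabelian}, using $\mathcal P_0$, and put $\lambda=\max(1,\lceil\log_pl\rceil)$.

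Suppose $\mathcal P_\alpha$ is the quotient by $T$ and its first member $Y/TH\to Y/TA$ is not thin. Then $r:Y/A\to Y/TA$ is a partner of it, and $N/N_\alpha=k_1\deg r$. By Theorem~\ref{partner}(c),
\[
v_p(N/N_\alpha)=a_1+\tau,\qquad\text{where }\tau:=v_p(\deg r)\le\lambda w.
\]
The same applies if the second member is not thin. If both are thin, then $N=N_\alpha$ and we put $\tau=0$.

For $\alpha\le j<\beta$, the step from $\mathcal P_j$ to $\mathcal P_{j+1}$ satisfies the inequality of Proposition~\ref{nonabelian}. This is that proposition if the normal subgroup is nonabelian, and it is trivial if the subgroup has order prime to $p$. If it is a $p$-group, then Proposition~\ref{abelian} gives $d=k_1$ or $d=k_2$ for this step.

Add these inequalities to Proposition~\ref{affine} for $\mathcal P_\beta$. The differences $l-l'$ telescope, and the numbers $a_1+a_2$ for the steps between $\alpha$ and $\beta$ have sum at most $2w-w^*$. We obtain $v_p(N)\le w_1+w_2+\Phi$, where
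\[
\Phi=(l-1)\max(w^*,1)+(\kappa-1)(2w-w^*)+\tau.
\]
If $w\ge1$ then $\Phi\le(l+3+\lambda)w$, which proves the second assertion. It remains to check that $\Phi+w\le lp^w-1$.

If $w=0$, then $\Phi=l-1$.

If $l=1$, then $\Phi=\tau\le w$, and $2w\le p^w-1$ unless $p^w$ is $2$ or $4$. Polynomials of degree at most $2$ are thin, so $\tau=0$ when $p^w=2$. When $p^w=4$, Lemma~\ref{quartic} gives $\tau\le1$.

Finally let $l\ge2$ and $w\ge1$, so that $\lambda\le l-1$. If $p^w<5$, then $\Phi+w\le(2l-1)w$, which suffices since $p^w\ge2w$. If $p^w\ge5$, then $\Phi+w\le(2l+3)w$. This suffices when $p^w\ge4w$, which holds unless $p^w=8$. It also suffices when $p^w=8$ and $l\ge5$. In the remaining case $p^w=8$ and $l=3$, and then
\[
\Phi+w\le2\max(w^*,1)+2(6-w^*)+6+3\le23.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{wild}]
The least degree of a common composite is unchanged on passing to $\Kbar$ \cite[Thm.~2.1]{BWZ}. Let $f_i$ have inseparable degree $p^{e_i}$, with $e_1\ge e_2$. By \cite[Cor.~3.3]{BWZ}, the least degree $N$ for $(f_1,f_2)$ is $p^{e_1}$ times the least degree for a pair of separable polynomials of degrees $p^{-e_i}\deg f_i$. Passing from that pair to $(f_1,f_2)$ increases both $v_p(N)$ and $w_1$ by $e_1$. It leaves $l$ unchanged, and does not decrease $w_2$, $w$ or $L-w$. So the inequalities of Theorem~\ref{bound} hold without any separability assumption. (If the separable pair has $w=0$, the second inequality follows from the first one for that pair.) Since $s=v_p(N)-w$ and $w_1+w_2\le2w$, both theorems follow.
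\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
If there is a common composite, let $h$ be one of least degree. Take $A$ to be a fiber of $h$, and $\ell(a)$ the ramification index of $h$ at $a$. The first condition holds because ramification indices are multiplicative. The second holds because $\sum\ell(a)=\deg h\le Lp^{L-1}$.

Conversely, under the first condition $\prod_{a\in A}(x-a)^{\ell(a)}$ is a common composite over $\Kbar$, and there is one over $K$ \cite[Thm.~7.4]{BWZ}. This also shows that $\sum\ell(a)$ is never smaller than the least degree of a common composite, which gives the final assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BWZ} R.~M. Beals, J.~L. Wetherell and M.~E. Zieve, \emph{Polynomials with a common composite}, Israel J. Math. \textbf{174} (2009), 93--117; arXiv:0707.1552.

\bibitem{Bellaiche} J. Bella\"iche, \emph{On self-correspondences on curves}, arXiv:2004.09689.

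\bibitem{BM} A. Bremner and P. Morton, \emph{Polynomial relations in characteristic $p$}, Quart. J. Math. Oxford (2) \textbf{29} (1978), 335--347.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

\bibitem{Engstrom} H.~T. Engstrom, \emph{Polynomial substitutions}, Amer. J. Math. \textbf{63} (1941), 249--255.

\bibitem{Guralnick} R.~M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem{GM} R.~M. Guralnick and P. M\"uller, \emph{Exceptional polynomials of affine type}, J. Algebra \textbf{194} (1997), 429--454.

\bibitem{GS} R.~M. Guralnick and J. Saxl, \emph{Monodromy groups of polynomials}, in: Groups of Lie Type and their Geometries, Cambridge Univ. Press, 1995, 125--150.

\bibitem{Katz} N.~M. Katz, \emph{Rigid Local Systems}, Princeton Univ. Press, 1996.

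\bibitem{Krishnamoorthy} R. Krishnamoorthy, \emph{Correspondences without a core}, arXiv:1704.00335.

\bibitem{LX} C.~H. Li and B. Xia, \emph{Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups}, Mem. Amer. Math. Soc. \textbf{279} (2022); arXiv:1408.0350.

\bibitem{Pakovich} F. Pakovich, \emph{On intersections of function fields}, arXiv:2603.29609.

\bibitem{Ritt} J.~F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{Trees} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Zannier} U. Zannier, \emph{Ritt's second theorem in arbitrary characteristic}, J. Reine Angew. Math. \textbf{445} (1993), 175--203.

\end{thebibliography}

\end{document}
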